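\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A strictly linear sound cone for interacting bosons at low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local perturbations of a lattice Bose gas are expected to spread at a finite speed. For ground states in more than one dimension, the best established bound confines them to a distance of order $t\ln^2 t$ in time $t$. This work removes the logarithms. For repulsive Bose-Hubbard models in any dimension, we prove a strictly linear cone for the particle numbers and for all bounded observables, after a local perturbation of a ground state or of any state of bounded excitation energy. No spectral gap is needed, so superfluids are included. The speed is at most linear in the filling, which is optimal. In particular, a recently claimed bound with a speed independent of the state does not hold. The proof shows that the low-energy dynamics is generated exactly, at every system size, by a Hamiltonian whose interactions are uniformly bounded and decay faster than any power.
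\end{abstract}

\maketitle

If a quantum fluid is disturbed at one place, a distant probe should notice almost nothing for a time proportional to the distance. For spins and fermions on a lattice this is the content of the Lieb-Robinson bound \cite{LR}. That bound has become a standard tool, above all in the study of ground states \cite{HK,NS,Review}. Its velocity is proportional to the norm of the terms that couple different sites. For bosons this norm is infinite, and there are bosonic models with accelerating signals \cite{EG}. Experiments on the Bose-Hubbard model nevertheless show ballistic fronts \cite{Cheneau}.

Much of this behaviour is now understood rigorously. Bosons enter an empty region at a bounded speed \cite{Schuch}, and macroscopic particle transport has a bounded speed as well \cite{FLS}. A signal in an occupied lattice can be much faster than the particles that carry it. For general initial states of bounded density in $d$ dimensions, it travels at most a distance $t^d$, up to logarithms, and this is sharp for time-dependent Hamiltonians \cite{KVS,EL}. Yin and Lucas proved a linear cone in one dimension, and in any dimension for the infinite-temperature ensemble \cite{YL}.

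For ground states in $d\geq2$, the strongest result we know is due to Kuwahara and Saito \cite{KS}. For a stationary state with exponentially decaying occupation probabilities, they bound the effect of a local perturbation at distance $l$ and time $t\geq 1$ by
\begin{equation}\label{KSbound}
\exp\Bigl(C-\frac{c\,l}{t\ln l}+C\ln l\Bigr).
\end{equation}
This gives a cone $l\sim t\ln^2t$, and they left open whether it can be made linear. The same shape has recently been obtained for ground states of lattice $\phi^4$ models \cite{SKK}. Eisert \cite{Eisert} has stated a linear cone for particle numbers in perturbed stationary states, with a speed that depends only on the hopping and the lattice. That work is our starting point. We show below that its statement fails for a Mott insulator, so that it does not settle the question.

This work proves a strictly linear cone for ground states and low-energy states in every dimension. For these states both logarithms in Eq.~\eqref{KSbound} disappear. The bound controls the entire state outside the cone, and its speed has the optimal dependence on the filling.

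\emph{Family of Hamiltonians.} Let $(\cL,\mathcal E)$ be a finite graph, and write $X[r]$ for the set of sites within distance $r$ of $X\subset\cL$. We assume $|X[r]|\leq\gamma|X|(1+r)^d$, as holds for any subgraph of $\mathbb Z^d$. The Hamiltonian is $H=T+V$ with
\begin{equation}\label{Ham}
T=-\tau\sum_{\{j,j'\}\in\mathcal E}(b_j^\dagger b_{j'}+b_{j'}^\dagger b_j),\qquad V=\sum_{j\in\cL}A_j(n_j),
\end{equation}
where $n_j=b_j^\dagger b_j$ and the $A_j$ are real functions with $A_j(0)=0$. The interaction is repulsive in the following sense: for some $p\geq2$, $u>0$ and $\kappa,\nu\geq1$,
\begin{equation}\label{rep}
A_j(n)\geq un(n^{p-1}-\nu^{p-1}),\qquad |A_j(n+1)-A_j(n)|\leq\kappa u(n+\nu)^{p-1},\qquad 0<\tau\leq\kappa u .
\end{equation}
The number $\nu$ sets the scale of the filling and may always be increased. The Bose-Hubbard model has $A_j(n)=\frac U2n(n-1)-\mu n$. For every $U>0$ it satisfies Eq.~\eqref{rep} with $p=2$, $u=U/2$, $\kappa=2\max(1,\tau/U)$ and any $\nu\geq1+2|\mu|/U$. Translation invariance is not required.

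\emph{Perturbing low-energy states.} Let $\cF_N$ be the space of states with at most $N$ bosons, and let $E_0$ be the lowest energy in it. For $w\geq\nu$, let $\Pi_w$ project onto the span of the eigenvectors of $H$ in $\cF_N$ with energy at most $E_0+uw^p$. No estimate will depend on $N$.

\begin{definition}[Initial excitations]\label{def}
The reference state $\omega$ is supported in the range of $\Pi_\nu$ and has at most $N-n_+$ bosons, where $0\leq n_+\leq\nu$. The initial state is $\rho=\Phi(\omega)$, where $\Phi$ is a quantum channel on a region $\cR$ whose Kraus operators raise the particle number by at most $n_+$.
\end{definition}

The channel may add bosons, remove them, measure their number or rearrange them. We write $\rho(t)=\ee^{-\ii tH}\rho\,\ee^{\ii tH}$ and define $\omega(t)$ likewise. The state $\omega$ need not be stationary.

Every ground state on Fock space is admissible, by taking $N$ large. So is the Bose-Hubbard ground state at any fixed particle number. To see this, let $E(N')$ be the ground energy of $N'\leq N$ bosons at $\mu=0$, let $\bar n=N/|\cL|$, and let $\Delta$ be the maximal degree. For a ground state $\psi$, use $b_j^\dagger\psi$ and $b_j\psi$ as trial states and sum over $j$. This gives
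\[
E(N'+1)-E(N')\leq\frac{\langle T+2V\rangle+2UN'}{N'+|\cL|},\qquad E(N'-1)-E(N')\leq-\frac{\langle T+2V\rangle}{N'} .
\]
We have $V\geq0$, $|\langle T\rangle|\leq\Delta\tau N'$ and $E(N')\leq U\bar nN'/2$, so both right-hand sides are at most $\mu:=U(\bar n+2)+\Delta\tau$. With this chemical potential, the ground state of $N-n_+$ bosons lies at most $2\mu n_+$ above $E_0$. It is therefore admissible with $\nu=\max(1+2\mu/U,2n_+)$, which grows linearly with $\bar n$. Changing $\mu$ only multiplies the evolution by on-site phases, which do not affect the quantities bounded below.

\emph{Approach of exact truncation.} The usual way to handle bosons is to cut off the occupation numbers. A fixed cutoff produces errors at a small but nonzero rate per site and unit time. It must therefore grow with the space-time volume, and the velocity grows with it. We keep the cutoff fixed and cancel its error exactly.

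For an edge $e=\{j,j'\}$ put $n_e=n_j+n_{j'}$, and define
\begin{equation}\label{Hm}
B_e=\tau(b_j+b_{j'})^\dagger(b_j+b_{j'})\one[n_e\leq N],\qquad D=V+\tau\sum_en_e,\qquad H_m=D-\sum_eB_e\one[n_e\leq m].
\end{equation}
Here $\one[\cdot]$ is a spectral projector. The operator $D$ is a sum of on-site terms, $B_e$ commutes with $n_e$, and $0\leq B_e\leq2\tau n_e$. We regard these as operators on the finite-dimensional tensor product $\cH\supset\cF_N$ in which each site holds at most $N$ bosons. Since $H_N$ agrees with $H$ on $\cF_N$, we denote it by $H$ too.

Lowering the cutoff adds a positive quadratic form in operators that empty a heavily occupied edge. Emptying such an edge releases more energy than a low-energy state has. After a small modification, these operators therefore annihilate all low-energy states, and the added term has no effect on them. Almost local operators that lower the energy are familiar from quantum field theory \cite{AH,Buchholz}, and we build them by spectral filtering \cite{Hastings,BMNS}. Earlier effective Hamiltonians obtained by truncation \cite{AKL,KK} reproduce the low-energy states only approximately.

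\emph{Relative particle numbers.} Following Ref.~\cite{Eisert}, consider
\begin{equation}
x_j(t)=\tr\bigl(n_j(\rho(t)-\omega(t))\bigr).
\end{equation}
Theorem~1 of that work asserts $|x_j(t)|\leq cN_0\ee^{vt-l}$ at distance $l$ from $\cR$, with $v$ determined by $\tau$ and the lattice. In its proof, $N_0$ is the number of added bosons. This is incompatible with the well-known Bose enhancement of hopping \cite{Barmettler,YL}.

Take the Bose-Hubbard model on a ring with $\mu=U(\bar n-\frac12)$ and integer $\bar n\geq1$. Let $\omega$ be its ground state, and let $\Phi$ have the Kraus operators $|n+1\rangle\langle n|$, $n\geq0$, on site $0$. This perturbation adds one boson and is allowed both here and in Ref.~\cite{Eisert}. As $U\to\infty$ on a fixed ring, $\omega$ tends to the state with $\bar n$ bosons on each site. By degenerate perturbation theory in a finite-dimensional space, the evolution of $\rho$ tends to that of one particle with hopping amplitude $\tau(\bar n+1)$. Hence
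\begin{equation}\label{Bessel}
\lim_{|\cL|\to\infty}\lim_{U\to\infty}x_l(t)=\mathcal J_l\bigl(2\tau(\bar n+1)t\bigr)^2,
\end{equation}
with $\mathcal J_l$ the Bessel function. At $t=l/(2\tau(\bar n+1))$ this is of order $l^{-2/3}$. Once $2\tau(\bar n+1)>v$, the asserted bound is exponentially small in $l$ there. It thus fails for every $N_0$ that is uniform in $U$ and $|\cL|$.

The error lies in Lemma~1 of Ref.~\cite{Eisert}, according to which the change of the matrix $\langle b_j^\dagger b_{j'}\rangle$ is positive semidefinite. In the example this is false already at $t=0$. The channel leaves $\langle n_1\rangle$ unchanged and sets $\langle b_0^\dagger b_1\rangle$ to zero, whereas the latter is positive in $\omega$ by the Perron-Frobenius theorem.

\emph{Main result.} From now on, $C$ and $c$ denote positive constants that may change from line to line. They depend only on $d,\gamma,p,\kappa$ and, where the perturbation is involved, on $|\cR|$. They do not depend on $|\cL|$, $N$ or $\nu$.

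\begin{theorem}[Linear sound cone]\label{main}
Let $H$ satisfy Eq.~\eqref{rep}, and let $\omega$ and $\rho$ be as in Definition~\ref{def}. Let $l\geq C\nu(1+\tau|t|)$, and let $X$ be the set of all sites at distance at least $l$ from $\cR$. Then the reduced states on $X$ and the relative particle numbers satisfy
\begin{equation}\label{mainbound}
\|\rho_X(t)-\omega_X(t)\|_1+\max_{j\in X}|x_j(t)|\leq C\exp\Bigl(-\frac{c\,l}{1+\tau|t|}\Bigr).
\end{equation}
\end{theorem}

Up to an error $\varepsilon<1$, the perturbation thus stays for all times within the distance $C(\nu+\ln(1/\varepsilon))(1+\tau|t|)$. This is a linear cone as defined in Ref.~\cite{KS}. The speed $C\nu\tau$ is optimal up to the constant. Indeed, the example above has $\nu=2\bar n$ and $\kappa=2$. By Eq.~\eqref{Bessel} and the arcsine law for $\mathcal J_l^2$, its extra boson is beyond $l=\tau(\bar n+1)t$ with a probability tending to $2/3$, however large $\bar n$ is.

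Theorem~\ref{main} rests on the following structural result.

\begin{theorem}[Exact truncation]\label{exact}
Let $H$ satisfy Eq.~\eqref{rep}. There are constants $C_0$ and $r_0\geq2$ such that, for all $w\geq\nu$ and $m\geq C_0w$, there is a number-conserving Hamiltonian on $\cH$,
\begin{equation}\label{Htilde}
\tilde H_m=H_m+\sum_{e}\sum_{r\geq r_0}W_{e,r},\qquad\|W_{e,r}\|\leq\tau m^{-\ln^2r},
\end{equation}
with integer $r$ and Hermitian $W_{e,r}$ supported on $e[r]$, that satisfies
\begin{equation}\label{agree}
\tilde H_m\geq H,\qquad\tilde H_m\Pi_w=H\Pi_w .
\end{equation}
\end{theorem}

On $\cF_N$, the two Hamiltonians thus have the same eigenvalues and eigenvectors up to the energy $E_0+uw^p$. We first prove two lemmas on energies and two on locality, and then the theorems.

\emph{Energy estimates.} A \emph{matrix unit} on $X$ is an operator $O=|\mathbf n'\rangle\langle\mathbf n|$ between occupation number states of $X$. It obeys $[D,O]=-\epsilon O$, where the number $\epsilon$ is the on-site energy it releases. We write $\ad_HO=[H,O]$.

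\begin{lemma}[Nested commutators]\label{nested}
For a matrix unit $O$ on $X$, $M\geq\nu$ and $k\geq1$,
\[
\|(\ad_{H_M}+\epsilon)^kO\|\leq\bigl(C(k+|X|)uM^{p-1}\bigr)^k .
\]
\end{lemma}

\begin{proof}
Call an operator a shift if it acts on the occupation basis as $|\mathbf q\rangle\mapsto f(\mathbf q)|\mathbf q+\mathbf s\rangle$ with a fixed $\mathbf s$. Its norm is $\max|f|$, and products of shifts are shifts. Each bond term of $H_M$ is a sum of three shifts of norm at most $\tau M\leq\kappa uM^{p-1}$. By Eq.~\eqref{rep}, each of them changes $D$ by at most $CuM^{p-1}$.

Inductively, $(\ad_{H_M}+\epsilon)^iO$ is a sum of shifts, each supported on at most $|X|+i$ sites, whose nonzero matrix elements change $D$ by $-\epsilon+y$ with $|y|\leq CiuM^{p-1}$. The map $\ad_D+\epsilon$ multiplies such a matrix element by $y$ and does not enlarge the support. The commutator with the bond terms turns one shift into at most $C(|X|+i)$ shifts, with norms multiplied by at most $\tau M$. In each step the sum of the norms therefore grows by a factor of at most $C(|X|+i)uM^{p-1}$.
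\end{proof}

We use a standard inequality. If Hermitian matrices satisfy $S_1\geq a_1>a_2\geq S_2$, then any rectangular matrix $F$ of matching size obeys
\begin{equation}\label{Syl}
\|F\|\leq\frac{\|S_1F-FS_2\|}{a_1-a_2},
\end{equation}
because $F=\int_0^\infty\ee^{-sS_1}(S_1F-FS_2)\ee^{sS_2}ds$.

Only states with at most $N-n_+$ bosons in $\cR$ enter the channel. On these, $\Phi$ has finitely many Kraus operators $K_i$, which we set to zero on all other states. Attach an ancilla without dynamics to one site of $\cR$, and put $K=\sum_iK_i\otimes|i\rangle\langle0|$. Let $\psi$ be any unit vector in the support of $\omega$, with the ancilla in $|0\rangle$. Then $\|K\|\leq1$, $K^\dagger K\psi=\psi$, and $K\psi$ has at most $N$ bosons. Bounds similar to the next two are known for bosonic ground states \cite{KK} and for spins \cite{AKL}, respectively.

\begin{lemma}[Tails]\label{tails}
(a) For all $j$, $n$ and $w\geq\nu$, $\|\one[n_j=n]\Pi_w\|\leq\ee^{Cw-n}$.
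(b) For $w\geq C\nu$, $\|(1-\Pi_w)K\psi\|\leq C\ee^{-cw}$.
\end{lemma}

\begin{proof}
(a) Let $\Gamma=\max_{j,n}\ee^n\|\one[n_j=n]\Pi_w\|$, which is finite and positive. Take $n\geq4w$ and $R=|0\rangle\langle n|$ on site $j$. On $\cF_N$ we have
\[
(H+A_j(n))R\Pi_w-R\Pi_wH=[T,R]\Pi_w,
\]
and $A_j(n)-uw^p\geq un^2/2$. Equation~\eqref{Syl} gives
\[
\tfrac12un^2\|\one[n_j=n]\Pi_w\|\leq\|[T,R]\Pi_w\|\leq\tau\sqrt{n+1}\sum_{j'}\sum_{|n'-n|\leq1}\bigl\|\sqrt{n_{j'}+1}\,\one[n_j=n']\Pi_w\bigr\|,
\]
where $j'$ runs over the neighbours of $j$. Split each of the last norms according to $n_{j'}\leq n$ or $n_{j'}>n$. It is then at most $\sqrt{n+1}\,\Gamma\ee^{1-n}+\sum_{q>n}\sqrt{q+1}\,\Gamma\ee^{-q}\leq C\sqrt n\,\Gamma\ee^{-n}$. Thus $\ee^n\|\one[n_j=n]\Pi_w\|\leq C\Gamma/n\leq\Gamma/2$ for $n\geq Cw$. The maximum is therefore attained at some $n<Cw$, so $\Gamma\leq\ee^{Cw}$.

(b) Let $k=\lfloor c'w\rfloor$, with a small constant $c'$ fixed below. By the hypothesis on $w$ we may assume $k\geq C\nu$. Let $P$ project onto $\max_{j\in\cR}n_j\leq k$. Part (a) gives $\|(1-P)\psi\|\leq C\ee^{-k/2}$. The operator $KP$ is a sum of at most $(Ck)^{2|\cR|}$ matrix units $O$ on $\cR$, each multiplied by an ancilla operator of norm at most one. These matrix units have occupations at most $Ck$, so $|\epsilon|\leq Cuk^p$.

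The operator $O_k=(\ad_H+\epsilon)^kO$ involves only sites of $\cR[k]$. Let $P_q$ project onto the states whose largest occupation in $\cR[k]$ equals $q$. In $O_kP_q$ no intermediate occupation in $\cR[k]$ exceeds $q+Ck$, so $H$ can be replaced by $H_M$ with $M=C(q+k)$. Part (a) gives $\|P_q\Pi_\nu\|\leq|\cR[k]|\ee^{C\nu-q}\leq C^k\ee^{-q}$. By Lemma~\ref{nested},
\[
\|O_k\Pi_\nu\|\leq\sum_{q\geq0}\ee^{-q}\bigl(Cku(q+k)^{p-1}\bigr)^k\leq(Cuk^p)^k .
\]
Applying Eq.~\eqref{Syl} $k$ times yields
\[
\|\one[H>E_0+uw^p]\,O\,\Pi_\nu\|\leq\Bigl(\frac{Cuk^p}{uw^p-u\nu^p-|\epsilon|}\Bigr)^k\leq\ee^{-k}
\]
if $c'$ is small enough. Summing over the matrix units proves the claim.
\end{proof}

\emph{Locality estimates.} The next two lemmas concern arbitrary finite-dimensional sites, and their constants do not depend on the local dimensions. Let $\delta_j(O)=\sup_S\|[S,O]\|$, with $S$ ranging over the unitaries on site $j$. Let $\EE_YO$ be the Haar average of $O$ over conjugations by on-site unitaries outside $Y$. It is supported on $Y$ and has norm at most $\|O\|$. Averaging over one site at a time shows that, for $Y\subset Y'$ and $Q$ supported on $Z$,
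\begin{equation}\label{twirl}
\|\EE_{Y'}O-\EE_YO\|\leq\sum_{j\in Y'\setminus Y}\delta_j(O),\qquad\|[Q,O]\|\leq2\|Q\|\sum_{j\in Z}\delta_j(O).
\end{equation}
For a unitary conjugation $\sigma$ and a length $\xi>0$, let $\Lambda_\xi(\sigma)$ be the smallest number with
\[
\max_jf(j)\delta_j(\sigma O)\leq\Lambda_\xi(\sigma)\max_jf(j)\delta_j(O)
\]
for all $O$ and all $f>0$ that obey $f(j)\leq\ee^{\dist(j,j')/\xi}f(j')$. It is submultiplicative in $\sigma$. Suppose that $\Lambda_\xi(\sigma)\leq\ee^{\ell/\xi}$ and that $O$ is supported on $X$. The choice $f(j)=\ee^{\dist(j,X)/\xi}$ then gives
\begin{equation}\label{delta}
\delta_j(\sigma O)\leq2\|O\|\min\bigl(1,\ee^{(\ell-\dist(j,X))/\xi}\bigr).
\end{equation}
Part (a) below is the usual Lieb-Robinson bound. Part (b) treats long-range terms to first order, as in Ref.~\cite{MKN}.

\begin{lemma}[Basic propagation bounds]\label{basic}
(a) Let $\sigma_0$ be the identity and $\partial_s\sigma_sO=\ii[Q(s),\sigma_sO]$. Here $Q(s)$ consists of arbitrary time-independent on-site terms and of terms $Q_Z(s)$ supported on sets $Z$, all Hermitian. Then
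\[
\Lambda_\xi(\sigma_t)\leq\ee^{J|t|},\qquad J=4\sup_{j,\,|s|\leq|t|}\sum_{Z\ni j}|Z|\,\ee^{\diam Z/\xi}\|Q_Z(s)\| .
\]
(b) Let $\sigma_s$ and $\sigma_s'$ be generated by time-independent Hamiltonians that differ by terms $Q_Z$ with $\sum_{Z\ni j}\|Q_Z\|\leq\eta$ for all $j$. Suppose that $r\geq\max(1,\xi)$ and $\Lambda_\xi(\sigma_s)\leq\ee^{r/(2\xi)}$ for $|s|\leq|t|$. If $O$ is supported on $X$ and $\|O\|\leq1$, then
\[
\|\sigma_t'O-\sigma_tO\|\leq C|X|r^d\eta|t|,\qquad\|\sigma'_tO-\EE_{X[r]}\sigma'_tO\|\leq C|X|r^d\bigl(\eta|t|+\ee^{-r/(2\xi)}\bigr).
\]
\end{lemma}

\begin{proof}
(a) The interaction picture removes the on-site terms without changing supports, norms or the $\delta_j$. For a unitary $S$ on site $j$, the terms with $j\notin Z$ act on $[S,\sigma_sO]$ by a commutator, which preserves its norm. By Eq.~\eqref{twirl}, the remaining terms give, for $t\geq0$,
\[
\delta_j(\sigma_tO)\leq\delta_j(O)+4\int_0^t\sum_{Z\ni j}\|Q_Z(s)\|\sum_{j'\in Z}\delta_{j'}(\sigma_sO)\,ds .
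\]
Multiply by $f(j)$, take the maximum and apply Gronwall's inequality. Negative times are treated in the same way.

(b) Sum Eq.~\eqref{delta} over the shells $X[(i+1)r]\setminus X[ir]$, $i\geq1$. This gives $\sum_{j\notin X[r]}\delta_j(\sigma_sO)\leq C|X|r^d\ee^{-r/(2\xi)}$, and hence $\sum_j\delta_j(\sigma_sO)\leq C|X|r^d$. By Duhamel's formula and Eq.~\eqref{twirl}, $\|\sigma_t'O-\sigma_tO\|\leq2\eta|t|\sup_s\sum_j\delta_j(\sigma_sO)$, which is the first bound. The second follows from the first and from Eq.~\eqref{twirl} applied to $\sigma_tO$.
\end{proof}

The interactions in Eq.~\eqref{Htilde} need not decay exponentially, so Lemma~\ref{basic} alone does not give a linear cone. Linear cones for such interactions are known from multiscale arguments \cite{CL,KSlong}. We prove the version we need, which allows arbitrary on-site terms, by the same strategy.

\begin{lemma}[Linear cone for bounded interactions]\label{linear}
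Let $\sigma_t$ be generated by arbitrary on-site terms and by Hermitian terms $Q_{e,r}$, $r=1,2,\dots$, supported on $e[r]$, with $\|Q_{e,r}\|\leq g\,\ee^{-\ln^2r}$. If $O$ is supported on $X$, $\|O\|\leq1$ and $r\geq\max(1,Cg|t|)$, then
\[
\|\sigma_tO-\EE_{X[r]}\sigma_tO\|\leq C|X|\ee^{-c\ln^2r}.
\]
\end{lemma}

\begin{proof}
Rescale time so that $g=1$. Let $\xi_{k+1}=\xi_k^2$, with a large constant $\xi_0\geq4$. Let $\sigma^k_t$ be the evolution that keeps the on-site terms and the $Q_{e,r}$ with $r\leq\xi_k$. We show that, for a bounded sequence $v_k\geq1$ and all $t$,
\begin{equation}\label{scale}
\Lambda_{\xi_k}(\sigma^k_t)\leq\exp\bigl((v_k|t|+\xi_k^2)/\xi_k\bigr).
\end{equation}
For $k=0$ this is Lemma~\ref{basic}(a). In the induction step the constants $C$ do not depend on $\xi_0$. Write $\xi=\xi_k$ and $L=\xi^2(\ln\xi)^{3/2}$, and first let $|t|\leq L/v_k$. Put $s_i=L+\xi^2+i\xi$. For $Q$ supported on $Z$, take successive differences of $\EE_{Z[s_i]}\sigma^k_{-t}Q$. Equations~\eqref{twirl}--\eqref{scale} give
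\begin{equation}\label{shells}
\sigma^k_{-t}Q=\sum_{i\geq0}Q_i,\qquad Q_i\text{ supported on }Z[s_i],\qquad\|Q_i\|\leq C|Z|s_i^d\ee^{-i}\|Q\| .
\end{equation}
Apply this to a single-site unitary $S$. Since $\|[S,\sigma_t^kO]\|=\|[\sigma^k_{-t}S,O]\|$ for every $O$, Eq.~\eqref{twirl} yields
\[
\Lambda_{\xi^2}(\sigma^k_t)\leq C\sum_is_i^{2d}\ee^{-i}\ee^{s_i/\xi^2}\leq\xi^C\ee^{L/\xi^2}.
\]
The evolution $\sigma^k_{-t}\sigma^{k+1}_t$ is generated by the terms $\sigma^k_{-t}Q_{e,r}$ with $\xi<r\leq\xi^2$. Expand each of them by Eq.~\eqref{shells}. The $i$th piece has a support of diameter at most $2s_i+2\xi^2+1$. So Lemma~\ref{basic}(a) applies at the length $\xi^2$ with
\[
J\leq\xi^C\exp\bigl(2(\ln\xi)^{3/2}-\ln^2\xi\bigr),
\]
and $J|t|\leq JL\leq1$ if $\xi_0$ is large. Multiplying the two bounds, we obtain
\[
\ln\Lambda_{\xi^2}(\sigma^{k+1}_t)\leq(1+y_k)L/\xi^2,\qquad y_k=C(\ln\xi_k)^{-1/2}.
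\]
An arbitrary time $t$ splits into at most $1+v_k|t|/L$ such intervals, and $(1+y_k)L\leq\xi^4$ if $\xi_0$ is large. This proves Eq.~\eqref{scale} for $k+1$, with $v_{k+1}=(1+y_k)v_k$. The $y_k$ decrease geometrically, so $v=\sup_kv_k$ is a finite constant.

The lemma is trivial for $r<\xi_0^3$. Otherwise choose $k$ with $r^{1/6}<\xi_k\leq r^{1/3}$. For $|t|\leq r/(4v)$ we have $v|t|+\xi_k^2\leq r/2$. The terms omitted from $\sigma^k$ have $\eta\leq C\exp(-\frac12\ln^2\xi_k)$, and Lemma~\ref{basic}(b) gives the claim.
\end{proof}

\emph{Lowering the cutoff.} The filters need a propagation bound, which is what we are trying to prove. We therefore lower the cutoff in stages, from $M=m^{1+1/p}$ to $m$, and filter with the dynamics of the previous stage. That dynamics has a speed of order $\tau M$. The filter lasts only a time of order $1/(um^p)$, so it barely spreads an operator.

\begin{proof}[Proof of Theorem~\ref{exact}]
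Put $\theta=1+1/p\leq3/2$ and $\alpha=1/(4p)$, and define $\zeta\in(0,1)$ by $\theta(1-\zeta)^2=1+2\alpha$. Fix an integer $r_0$ such that, for all $r\geq r_0$,
\begin{equation}\label{r0}
r^{1-\zeta}\geq3,\qquad r^{\zeta/2}\geq120\ln^2r,\qquad(1+\alpha)\ln^2(r-1)\geq\ln^2r+6 .
\end{equation}
The constant $C_0\geq4$ is chosen last. Since $m\geq C_0$, we may assume that $m$ is large compared with all other constants. For $m\geq N$ the theorem holds with $W_{e,r}=0$. Iterating $m\mapsto m^\theta$ reaches this range in finitely many steps. It thus suffices to construct $\tilde H_m$ from a Hamiltonian $\tilde H_M$ that satisfies Eqs.~\eqref{Htilde} and \eqref{agree} for $M=m^\theta$. Let $\sigma_sO=\ee^{\ii s\tilde H_M}O\ee^{-\ii s\tilde H_M}$.

\emph{Step 1: Construction.} Fix an edge $e$. For each pair of occupations $\mathbf n$ on $e$ with total $m<|\mathbf n|\leq\min(M,N)$, let $R_{\mathbf n}=|0,0\rangle\langle\mathbf n|$. By Eq.~\eqref{rep} and $m\geq4w\geq4\nu$, it releases the on-site energy
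\[
\epsilon_{\mathbf n}\geq u\bigl(2^{1-p}|\mathbf n|^p-\nu^{p-1}|\mathbf n|\bigr)\geq2\lambda,\qquad\lambda:=2^{-p-1}um^p>uw^p .
\]
Fix a function $\varphi$ with $|\varphi(s)|\leq C\ee^{-\sqrt{|s|}}$ whose Fourier transform $\chi(y)=\int\varphi(s)\ee^{\ii sy}ds$ is supported in $[-1,1]$ and equals one near zero. A bump function $\chi$ of Gevrey order $3/2$ provides one. Define
\begin{equation}\label{filter}
\tilde R_{\mathbf n}=\int_{-\infty}^\infty\lambda\varphi(\lambda s)\,\ee^{\ii\epsilon_{\mathbf n}s}\,\sigma_sR_{\mathbf n}\,ds .
\end{equation}
Its matrix element from an eigenvector of $\tilde H_M$ with energy $E$ to one with energy $E'$ contains the factor $\chi((E'-E+\epsilon_{\mathbf n})/\lambda)$. Hence $\tilde R_{\mathbf n}$ lowers this energy by at least $\lambda$. It also lowers the particle number by $|\mathbf n|$, so it maps $\cF_N$ into itself. By Eq.~\eqref{agree}, $\tilde H_M\geq E_0$ on $\cF_N$, and the range of $\Pi_w$ is spanned by eigenvectors of $\tilde H_M$ with energy below $E_0+\lambda$. Therefore
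\begin{equation}\label{kill}
\tilde R_{\mathbf n}\Pi_w=0 .
\end{equation}
The matrix $B_{\mathbf n\mathbf n'}=\langle\mathbf n|B_e|\mathbf n'\rangle$ is positive semidefinite, vanishes unless $|\mathbf n|=|\mathbf n'|$, and obeys $\sum|B_{\mathbf n\mathbf n'}|\leq C\tau M^3$. Set
\begin{equation}
\tilde H_m=\tilde H_M+\sum_e\sum_{\mathbf n,\mathbf n'}B_{\mathbf n\mathbf n'}\tilde R_{\mathbf n}^\dagger\tilde R_{\mathbf n'} .
\end{equation}
The added term conserves the particle number, is positive semidefinite, and annihilates $\Pi_w$ by Eq.~\eqref{kill}. This proves Eq.~\eqref{agree}. Without the tildes on the $R_{\mathbf n}$ the added term would be $H_m-H_M$, so
\begin{equation}\label{Theta}
\tilde H_m-H_m=\tilde H_M-H_M+\sum_e\Theta_e,\qquad\Theta_e=\sum_{\mathbf n,\mathbf n'}B_{\mathbf n\mathbf n'}\bigl(\tilde R_{\mathbf n}^\dagger\tilde R_{\mathbf n'}-R_{\mathbf n}^\dagger R_{\mathbf n'}\bigr).
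\end{equation}
We now drop the index $\mathbf n$ and show that, with $\beta(r)=m^{-(1+\alpha)\ln^2r}$,
\begin{equation}\label{two}
\|\tilde R-R\|\leq\beta(r_0),\qquad\|\tilde R-\EE_{e[r]}\tilde R\|\leq\beta(r)\quad(r\geq r_0).
\end{equation}
Both estimates use that the terms of $\tilde H_M-H_M$ satisfy, for $a\geq3$,
\begin{equation}\label{eta}
\eta(a):=\max_j\sum_{r\geq a}\;\sum_{e:\,j\in e[r]}\|W_{e,r}\|\leq C\tau\sum_{r\geq a}r^dM^{-\ln^2r}\leq C\tau a^{d+2}M^{-\ln^2a}.
\end{equation}
The last inequality holds because $r^{d+2}M^{-\ln^2r}$ decreases for $r\geq3$.

\emph{Step 2: Size.} Let $\sigma^0_s$ be generated by $H_M$. Lemma~\ref{basic}(a) holds for it with $\xi=1$ and $J\leq C\tau M\leq\lambda$. Lemma~\ref{basic}(b) then gives $\|\sigma_sR-\sigma_s^0R\|\leq C(1+2\lambda|s|)^d\eta(r_0)|s|$. Replacing $\sigma$ by $\sigma^0$ in Eq.~\eqref{filter} thus costs at most $C\eta(r_0)/\lambda\leq CM^{-\ln^2r_0}$.

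By Lemma~\ref{nested}, the $k$th derivative of $s\mapsto\ee^{\ii\epsilon s}\sigma^0_sR$ has norm at most $C_k(uM^{p-1})^k$, where $C_k$ also depends on $k$. The function $\varphi$ has integral one, and all its higher moments vanish. By Taylor's theorem, the integral with $\sigma^0$ differs from $R$ by at most $C_k(uM^{p-1}/\lambda)^k\leq C_k'm^{-k/p}$. Take $k=\lceil p\theta\ln^2r_0\rceil$. Altogether $\|\tilde R-R\|\leq Cm^{-\theta\ln^2r_0}\leq\beta(r_0)$.

\emph{Step 3: Range.} For $r\geq r_0$ put $a=r^{1-\zeta}$ and $\xi=30a/\ln M\leq r$. Consider the evolution that omits from $\tilde H_M$ all $W_{e,r'}$ with $r'\geq a$. The remaining terms have supports of diameter at most $3a$, so $\ee^{\diam Z/\xi}\leq M^{1/10}$. Lemma~\ref{basic}(a) therefore holds with $J\leq C\tau M^{11/10}\leq Cum^{33/20}$. For $\lambda|s|\leq m^{1/3}r^\zeta$ this gives
\[
J|s|\leq Cm^{-1/60}r^\zeta\leq\frac{r^\zeta\ln M}{60}=\frac r{2\xi}.
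\]
In Eq.~\eqref{filter} we use Lemma~\ref{basic}(b) for these times and the decay of $\varphi$ for all others. The result is
\[
\|\tilde R-\EE_{e[r]}\tilde R\|\leq Cr^d\Bigl(\frac{\eta(a)}\lambda+M^{-r^\zeta/60}\Bigr)+C\exp\bigl(-\tfrac12m^{1/6}r^{\zeta/2}\bigr).
\]
By the choice of $\zeta$, $M^{-\ln^2a}=m^{-(1+2\alpha)\ln^2r}$. Equations~\eqref{r0} and \eqref{eta} thus bound the right-hand side by $Cr^{2d+2}m^{-(1+2\alpha)\ln^2r}$. For large $m$ this is at most $\beta(r)$, uniformly in $r\geq r_0$.

\emph{Step 4: Closing the induction.} Equation~\eqref{two} implies $\|\tilde R\|\leq2$ and $\|\Theta_e\|\leq C\tau M^3\beta(r_0)$. Replacing each $\tilde R$ in $\Theta_e$ by $\EE_{e[r]}\tilde R$ gives an operator supported on $e[r]$. Hence also $\|\Theta_e-\EE_{e[r]}\Theta_e\|\leq C\tau M^3\beta(r)$. Write $\Theta_e=\sum_{r\geq r_0}\Theta_{e,r}$, where $\Theta_{e,r_0}=\EE_{e[r_0]}\Theta_e$ and $\Theta_{e,r}=(\EE_{e[r]}-\EE_{e[r-1]})\Theta_e$ for $r>r_0$. These terms are Hermitian and supported on $e[r]$. By Eq.~\eqref{r0},
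\[
\|\Theta_{e,r}\|\leq C\tau M^3\beta(r-1)\leq C\tau m^{-3/2}m^{-\ln^2r}\leq\tfrac12\tau m^{-\ln^2r}.
\]
The old terms obey $\|W_{e,r}\|\leq\tau M^{-\ln^2r}\leq\frac12\tau m^{-\ln^2r}$. By Eq.~\eqref{Theta}, $\tilde H_m$ has the form \eqref{Htilde} with the terms $W_{e,r}+\Theta_{e,r}$.
\end{proof}

Lemma~\ref{linear} applies to $\tilde H_m$ with $g=2\tau m$, if the bonds are counted as terms with $r=1$. Moreover $\ee^{-\ii t\tilde H_m}\Pi_w=\ee^{-\ii tH}\Pi_w$. Taking $m=C_0w$ gives a Lieb-Robinson bound for the whole low-energy space. For $O$ supported on $X$ and $r\geq\max(1,Cw\tau|t|)$, there is an operator $O'$ supported on $X[r]$, with $\|O'\|\leq\|O\|$, such that
\begin{equation}\label{lowLR}
\|\Pi_w(\ee^{\ii tH}O\ee^{-\ii tH}-O')\Pi_w\|\leq C|X|\,\|O\|\,\ee^{-c\ln^2r}.
\end{equation}
For the main theorem we must also account for the high-energy tail that the perturbation creates.

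\begin{proof}[Proof of Theorem~\ref{main}]
Let $z=l/(1+\tau|t|)$ and $w=c_1z$, with a small constant $c_1$ fixed below. The hypothesis $z\geq C\nu$ ensures that Lemma~\ref{tails} applies to $w$. Note that $z\leq l$ and $z\tau|t|\leq l$. We claim that there are a Hamiltonian $H'$ and an operator $K'$ supported on $Y=\cR[l/2]$ with
\begin{equation}\label{claim}
\|(\ee^{-\ii tH}-\ee^{-\ii tH'})\Pi_w\|\leq C\ee^{-cz},\qquad\|\ee^{-\ii tH'}K\ee^{\ii tH'}-K'\|\leq C\ee^{-cz}.
\end{equation}

If $z\leq\ln^2l$, take $H'=\tilde H_m$ with $m=C_0w$. The first norm vanishes. For small $c_1$, Lemma~\ref{linear} applies with $r=l/2$ and bounds the second norm by $C\ee^{-c\ln^2l}\leq C\ee^{-cz}$.

If $z>\ln^2l$, an ordinary cutoff suffices. Let $M=c_2z$, and obtain $H'$ from $H$ by replacing $B_e$ with $B_e\one[n_e\leq M]$ on all edges that meet $Y$. Let $K'$ be $K$ evolved with only those terms of $H'$ that are supported in $Y$. For this evolution, Lemma~\ref{basic}(a) with $\xi=1$ gives $J|t|\leq C\tau M|t|\leq l/4$ if $c_2$ is small. Only the bonds that leave $Y$ enter Duhamel's formula for the second norm. By Eqs.~\eqref{twirl} and \eqref{delta}, that norm is at most $Cl^{d+1}\ee^{-l/4}$. Now choose $c_1$ small compared with $c_2$. Lemma~\ref{tails}(a) gives
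\[
\|B_e\one[n_e>M]\Pi_w\|\leq C\tau\sum_{n>M/2}n\,\ee^{Cw-n}\leq C\tau\ee^{-M/4}.
\]
Since $\Pi_w$ commutes with $H$, the first norm is at most $|t|\,\|(H-H')\Pi_w\|\leq Cl^{d+1}\ee^{-M/4}$. The powers of $l$ are absorbed because $l<\ee^{\sqrt z}$. This proves Eq.~\eqref{claim}.

Let $O$ be supported on $X$ with $\|O\|\leq1$. Write $O_t$ and $O'_t$ for its Heisenberg evolutions under $H$ and $H'$. Since $O$ commutes with $K'$, we have $\|[O'_t,K]\|\leq C\ee^{-cz}$. The vector $\psi$ lies in the range of $\Pi_w$. By Lemma~\ref{tails}(b), so does $K\psi$, up to an error $C\ee^{-cz}$. With errors of this size in each step,
\[
\langle K\psi,O_tK\psi\rangle\approx\langle K\psi,O'_tK\psi\rangle\approx\langle K\psi,KO'_t\psi\rangle=\langle\psi,O'_t\psi\rangle\approx\langle\psi,O_t\psi\rangle .
\]
Average over the eigenvectors $\psi$ of $\omega$ and take the supremum over $O$. This bounds the trace norm in Eq.~\eqref{mainbound}.

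It remains to treat the unbounded observable $n_j$. For any $w'\geq C\nu$, Lemma~\ref{tails} gives
\[
\|\one[n_j=n]\ee^{-\ii tH}K\psi\|\leq\ee^{Cw'-n}+C\ee^{-cw'}.
\]
For $n>z$ take $w'$ to be a small multiple of $n$, which makes this at most $C\ee^{-cn}$. The same holds with $\psi$ in place of $K\psi$. Splitting $n_j$ at the value $z$, we obtain for $j\in X$
\[
|x_j(t)|\leq z\,\|\rho_X(t)-\omega_X(t)\|_1+C\sum_{n>z}n\,\ee^{-cn}\leq C\ee^{-cz},
\]
with a smaller $c$ in the last step.
\end{proof}

\emph{Summary.} Local perturbations of ground states and low-energy states of repulsive lattice bosons spread within a strictly linear cone. This holds in every dimension and without a gap, at a speed at most proportional to the hopping rate times the filling scale $\nu$. The reason is that, at low energy, the unbounded hopping can be replaced by bounded quasi-local interactions without any error. No attempt has been made to optimize the constants.

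Two questions remain open. First, a thermal state at fixed positive temperature has an extensive excitation energy and is not covered. For such states, and for interactions that violate Eq.~\eqref{rep}, we do not improve on Refs.~\cite{KS,YL}. Second, Eq.~\eqref{lowLR} decays with the distance at a fixed speed, whereas Eq.~\eqref{mainbound} decays with the ratio $l/t$. We have not shown that the latter can be strengthened to the form $\ee^{vt-l}$, in which $v$ would have to depend on the filling.

\end{document}
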